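\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\def\cR{\mathcal{R}}
\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fso{\mathfrak{so}}
\def\fsp{\mathfrak{sp}}
\def\End{\mathrm{End}}
\def\Hom{\mathrm{Hom}}
\def\ev{\mathrm{ev}}
\def\id{\mathrm{id}}
\def\qtr{\mathrm{qtr}}
\def\tr{\mathrm{tr}}
\def\half{\tfrac12}

\title{Affine and degenerate affine BMW algebras:\\ Universal parameters as determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
The universal parameters of the affine and degenerate affine Birman-Murakami-Wenzl (BMW) algebras are higher Casimir elements of orthogonal and symplectic quantum groups and enveloping algebras. Daugherty, Ram and Virk gave product formulas for their Harish-Chandra images. In this paper we prove these formulas by taking the determinant of a single matrix identity in each case. The matrices have the size of the defining representation, and their eigenvalues are the factors in the formulas.
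\end{abstract}

\section*{Introduction}

Let $\fg$ be an orthogonal or symplectic Lie algebra with defining representation $V$. In \cite{DRV}, Daugherty, Ram and Virk study the actions of the degenerate affine and affine BMW algebras on $M\otimes V^{\otimes k}$. The parameters for these actions are central elements $z_V^{(\ell)}\in U\fg$ and $Z_V^{(\ell)}\in U_h\fg$, and the main result, \cite[Theorems 3.3 and 3.5]{DRV}, determines their Harish-Chandra images. Their proof constructs the actions for all $k$, imports the recursions of Nazarov \cite{Naz} and Beliakova-Blanchet \cite{BB}, evaluates these on a basis of up-down tableaux, and collapses a product over the boxes of a partition.

In this paper we reprove both theorems in full, as Theorem \ref{degthm} and Theorem \ref{affthm}, by linear algebra on the multiplicity space
$$H=\Hom_U\big(L(\mu),\,L(\mu)\otimes V\otimes V\big).$$
In the degenerate case $H$ carries the flip $s$, a Jucys-Murphy operator $y_1$ and an operator $e$ \emph{of rank one}, and $z_V^{(\ell)}$ acts on $L(\mu)$ by $\tr_H(ey_1^\ell)$. The relation $sy_1+y_1s=e-1$ can be written as
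$$(u-y_1)(us-\half)+ue=(us+\half)(u+y_1).$$
Since $e$ has rank one, taking determinants gives
$$\sum_{\ell\ge0}z_V^{(\ell)}u^{-\ell}+\epsilon u-\half
=(\epsilon u-\half)\,\frac{\det(us+\half)}{\det(us-\half)}\,\frac{\det(u+y_1)}{\det(u-y_1)},$$
where $es=\epsilon e$. Inserting the eigenvalues of $s$ and $y_1$ finishes the proof. The quantum case is the same argument applied to the identity \eqref{affkey}. The only outside inputs are the standard facts about Casimirs, tensor products and traces stated in the preliminaries. No result of \cite{DRV} is used; in particular we have no need of the actions on $M\otimes V^{\otimes k}$.

There are several other routes to formulas of this kind. For $U\fg$ the result is equivalent to the theorem of Perelomov-Popov \cite{PP} (see Section \ref{sec:PP}), for which \cite[\S7.1]{Mo} has a proof by twisted Yangians. Okubo \cite{Ok} and, for quantum groups, Gould-Zhang-Bracken \cite{GZB} write the eigenvalues as sums of ratios of Weyl dimensions. One then has to evaluate these ratios for each root system and convert the sum into a product; for Lie algebras this is carried out by Flattery-Tuite \cite{FT}.

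Closest to this paper is the work on admissible parameters. Two-strand modules on which $e$ has rank one are studied by Ariki-Mathas-Rui \cite[\S3]{AMR}, Wilcox-Yu \cite{WY} and Goodman-Hauschild Mosley \cite{GH}; see also \cite{Go}. The method of \cite{AMR,GH} is to diagonalize $y_1$, solve a Cauchy system for the entries of $e$, and sum the solutions. Savage-Webster \cite{SW} use a calculus of generating functions in the affine Brauer and Kauffman categories to express the parameters through the minimal polynomial of $y_1$. Thus the relations that we use, which are the two-strand BMW relations (see \cite{Naz,OR}), and the general shape of the answer are known. Determinants of rank one perturbations are also a familiar tool, for example for Calogero-Moser matrices \cite{Ka}. What we believe to be new is the use of the factorizations \eqref{degkey} and \eqref{affkey}. They produce the answer directly as a product, so that there is no recursion, no dimension formula, no linear system and no sum to evaluate.

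\section{Actions on a multiplicity space}

In this section we define the space $H$ and find the eigenvalues of the operators which act on it. The notation is mostly that of \cite{DRV}.

\paragraph{Preliminaries on classical type.}
Let $\fg$ be $\fso_{2r+1}$ or $\fsp_{2r}$ with $r\ge1$, or $\fso_{2r}$ with $r\ge2$, so that the defining representation is $V=L(\varepsilon_1)$. Put
$$N=\dim V,\qquad n=N-2r\in\{0,1\},\qquad
\epsilon=\begin{cases}\phantom{-}1,&\text{if $\fg=\fso_N$,}\\-1,&\text{if $\fg=\fsp_N$,}\end{cases}
\qquad y=N-\epsilon.$$
The weights of $V$ are $\pm\varepsilon_1,\ldots,\pm\varepsilon_r$, together with $0$ if $n=1$, each with multiplicity one. We use the form $\langle a,b\rangle=\half\tr_V(ab)$ on $\fg$. The $\varepsilon_i$ are then orthonormal, and $2\rho=\sum_i(y-2i+1)\varepsilon_i$.

For dual bases $\{b\}$ and $\{b^*\}$ of $\fg$ let $\kappa=\sum bb^*$ and $\gamma=\sum b\otimes b^*$. Then
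\begin{equation}\label{cas}
\Delta(\kappa)=\kappa\otimes1+1\otimes\kappa+2\gamma,
\qquad\text{and $\kappa$ acts on $L(\lambda)$ by $\kappa(\lambda)=\langle\lambda,\lambda+2\rho\rangle$.}
\end{equation}
In particular $\kappa(\varepsilon_1)=y$. Let $U_h\fg$ be the Drinfeld-Jimbo quantum group over $\CC[[h]]$, with $R$-matrix $\cR\equiv1\otimes1\pmod h$, and put
$$q=e^{h/2},\qquad \delta=q-q^{-1},\qquad z=\epsilon q^y.$$
The inverse $K$ of the ribbon element is central, and by \cite[Prop.\ 3.2 and Prop.\ 5.1]{Dr},
\begin{equation}\label{qcas}
\Delta(K)=\cR_{21}\cR\,(K\otimes K),
\qquad\text{and $K$ acts on $L(\lambda)$ by $q^{\kappa(\lambda)}$.}
\end{equation}

Write $U$ for $U\fg$ or $U_h\fg$. Modules are free of finite rank over $\CC$ or $\CC[[h]]$, respectively, and $\dim$ denotes this rank. In both cases modules are direct sums of the $L(\lambda)$, with the same characters and multiplicities \cite[\S6.5 and \S10.1]{CP}. We use Brauer's rule (see \cite[\S24, Ex.\ 9]{Hu}) in its easiest case: if $W$ has weight spaces $W[\nu]$, and if $\lambda$ and all $\lambda+\nu$ with $W[\nu]\ne0$ are dominant integral, then
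\begin{equation}\label{brauer}
L(\lambda)\otimes W\cong\bigoplus_\nu L(\lambda+\nu)^{\oplus\dim W[\nu]}.
\end{equation}

Since $V\cong V^*$, the module $V\otimes V$ has exactly one trivial summand $L(0)$. Let $p$ be the projection onto it, and let $s$ be the flip of $V\otimes V$. The Lie algebra $\fg$ is spanned by the matrices $F_{ij}=E_{ij}-\theta_{ij}E_{-j,-i}$, where the indices are $\pm1,\ldots,\pm r$ (and $0$ if $n=1$), $\theta_{ij}=1$ for $\fso_N$, and $\theta_{ij}=\mathrm{sgn}(i)\,\mathrm{sgn}(j)$ for $\fsp_N$. On the $U\fg$-module $V\otimes V$,
\begin{equation}\label{gammaVV}
\gamma=\half\sum_{i,j}F_{ij}\otimes F_{ji}=s-\sum_{i,j}\theta_{ij}E_{ij}\otimes E_{-i,-j}=s-Np,
\end{equation}
because the last sum is a module map of rank one and trace $N$. Also $ps=sp=\epsilon p$. Let $W_\pm$ be the $\pm1$ eigenspace of $s$ in $\ker p$. Then
\begin{equation}\label{VV}
V\otimes V=L(0)\oplus W_+\oplus W_-,
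\end{equation}
and $\gamma$ acts on the three summands by the distinct scalars $-y$, $1$, $-1$. So each summand is a sum of isotypic components, and we use \eqref{VV} also for the corresponding decomposition over $U_h\fg$.

\paragraph{Preliminaries on quantum trace.}
For $\varphi\in\End(V)$ let $\qtr_V(\varphi)=\tr_V(e^{h\rho}\varphi)$. Summing over the weights of $V$ gives
$$\dim_q(V)=\qtr_V(\id)=\epsilon+\frac{q^y-q^{-y}}{\delta}.$$
For $U\fg$ these symbols mean the ordinary trace and dimension. With dual bases $\{v_i\}$ of $V$ and $\{v^i\}$ of $V^*$, there are module maps
$$L(0)\to V\otimes V^*,\quad 1\mapsto\sum_iv_i\otimes v^i,
\qquad\text{and}\qquad
V\otimes V^*\to L(0),\quad v\otimes\phi\mapsto\phi(e^{h\rho}v)$$
(see \cite[\S4.2]{CP}). Their composite on $V\otimes V^*\cong V\otimes V$ is $\dim_q(V)\,p$. Hence, for a module $M$ and $\psi\in\End_U(M\otimes V)$,
\begin{equation}\label{ptrace}
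\dim_q(V)\,(\id\otimes p)(\psi\otimes\id)(\id\otimes p)=(\id\otimes\qtr_V)(\psi)\otimes p.
\end{equation}

\paragraph{The multiplicity space.}
Call $\mu=\mu_1\varepsilon_1+\cdots+\mu_r\varepsilon_r$ \emph{deep} if $\mu_1-\mu_2,\ldots,\mu_{r-1}-\mu_r$ and $\mu_r$ are integers $\ge2$. Adding a weight of $V$ or of $V\otimes V$ to a deep weight gives a dominant weight. Fix a deep $\mu$ and put
$$l_i=\langle\mu+\rho,\varepsilon_i\rangle,\qquad M=L(\mu),\qquad H=\Hom_U(M,M\otimes V\otimes V).$$
Module endomorphisms of $M\otimes V$ and of $V\otimes V$, extended by the identity on the remaining factor, act on $H$ by composition. Decomposing the triple product in two ways gives two descriptions of $H$.

\begin{prop}\label{Hprop}\
\begin{enumerate}
\item[(a)] $H$ is the direct sum, over the $N$ weights $\nu$ of $V$, of the spaces $\Hom_U(M,L(\mu+\nu)\otimes V)$, and each has dimension one. The difference $\kappa(\mu+\nu)-\kappa(\mu)$ is $1\pm2l_i$ for $\nu=\pm\varepsilon_i$, and $0$ for $\nu=0$.
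\item[(b)] $H$ is the direct sum of the spaces $\Hom_U(M,M\otimes W)$ for $W=L(0),W_+,W_-$. Their dimensions are $1,d_+,d_-$, where $(d_+,d_-)=(r+n-1,r)$ if $\epsilon=1$ and $(d_+,d_-)=(r+n,r-1)$ if $\epsilon=-1$.
\item[(c)] For $\psi\in\End_U(M\otimes V)$, the map $(\id\otimes\qtr_V)(\psi)$ is the scalar $\dim_q(V)\,\tr_H(p\psi)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Apply \eqref{brauer} to $M\otimes V$ and then to $L(\mu+\nu)\otimes V$. The difference of Casimir values is $2\langle\mu+\rho,\nu\rangle+\langle\nu,\nu\rangle$.

(b) By \eqref{brauer}, $\dim\Hom_U(M,M\otimes W)=\dim W[0]$. The zero weight spaces of $S^2V$ and $\Lambda^2V$ have dimensions $r+n$ and $r$, and $L(0)$ lies in $S^2V$ if $\epsilon=1$ and in $\Lambda^2V$ if $\epsilon=-1$.

(c) By \eqref{ptrace} the map is a module endomorphism of $M$, hence a scalar. Take the trace of \eqref{ptrace} on $H$, where $p$ is an idempotent of rank one by (b).
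\end{proof}

\subsection{The degenerate affine action}

Let $U=U\fg$. Let $y_1$ be $\half y+\gamma$ acting on $M\otimes V$, and let $e=\epsilon Np$.

\begin{prop}\label{degprop}
As operators on $H$, $e$ has rank one,
$$es=\epsilon e\qquad\text{and}\qquad sy_1+y_1s=e-1.$$
The eigenvalues of $y_1$ are $\half\pm l_1,\ldots,\half\pm l_r$, together with $0$ if $n=1$. The eigenvalues $1$ and $-1$ of $s$ have multiplicities $r+n$ and $r$.
\end{prop}

\begin{proof}
Let $c_j$ be $\kappa$ acting on $M\otimes V^{\otimes j}$. By \eqref{cas} and \eqref{gammaVV},
$$\half(c_1-c_0)=y_1\qquad\text{and}\qquad\half(c_2-c_1)=sy_1s+s-Np.$$
On $H$ both $c_0$ and $c_2$ act by $\kappa(\mu)$, so $y_1+sy_1s+s-Np=0$. Multiplying by $s$ gives the second relation. The rank and the eigenvalues are given by Proposition \ref{Hprop}(a) and (b).
\end{proof}

\subsection{The affine action}

Let $U=U_h\fg$. Let $Y$ be $z\cR_{21}\cR$ acting on $M\otimes V$, let $T=s\cR$ be the braiding of $V\otimes V$, and let $E=\epsilon\dim_q(V)\,p$.

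\begin{prop}\label{affprop}
As operators on $H$, $E$ has rank one,
$$ET=z^{-1}E,\qquad T-T^{-1}=\delta(1-E)\qquad\text{and}\qquad YTY=T^{-1}.$$
The eigenvalues of $Y$ are $\epsilon q^{1\pm2l_1},\ldots,\epsilon q^{1\pm2l_r}$, together with $1$ if $n=1$. The eigenvalues $z^{-1},q,-q^{-1}$ of $T$ have multiplicities $1,d_+,d_-$. The eigenvalues $1$ and $-1$ of the involution $YT$ have multiplicities $r+n$ and $r$.
\end{prop}

\begin{proof}
On the three summands of \eqref{VV} put $t=z^{-1},q,-q^{-1}$, respectively. Then $T^2=t^2$ by \eqref{qcas}, and $T\equiv s\equiv t\pmod h$. So $T+t$ is invertible and $T=t$. This gives the first two relations, since $\epsilon\dim_q(V)=1+(z-z^{-1})/\delta$.

Let $K_j$ be $K$ acting on $M\otimes V^{\otimes j}$. By the hexagon identities, $TYT$ is $z\cR_{21}\cR$ acting on $(M\otimes V)\otimes V$. So \eqref{qcas} gives
$$Y=\epsilon K_1K_0^{-1}\qquad\text{and}\qquad TYT=\epsilon K_2K_1^{-1}.$$
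On $H$ we have $K_2=K_0$, and hence $TYTY=1$. The rank of $E$ and the eigenvalues of $Y$ and $T$ are given by Proposition \ref{Hprop}(a) and (b). Finally, the trace of the involution $YT$ is an integer. Modulo $h$ it is $\epsilon\,\tr_H(T)\equiv\epsilon n=n$, so it equals $n$.
\end{proof}

\section{Central elements via determinants}

The universal parameters of \cite{DRV} are
$$z_V^{(\ell)}=\epsilon\,(\id\otimes\tr_V)\big((\half y+\gamma)^\ell\big)\quad(\ell\in\ZZ_{\ge0}),
\qquad
Z_V^{(\ell)}=\epsilon\,(\id\otimes\qtr_V)\big((z\cR_{21}\cR)^\ell\big)\quad(\ell\in\ZZ).$$
They are central in $U\fg$ and $U_h\fg$, being partial quantum traces of elements which commute with $\Delta(U)$ \cite[Prop.\ 1.2]{Dr}. By Proposition \ref{Hprop}(c), on $L(\mu)$ they act by the scalars
\begin{equation}\label{astraces}
\tr_H(ey_1^\ell)\qquad\text{and}\qquad\tr_H(EY^\ell),
\end{equation}
respectively. In this section we compute the generating functions of these traces.

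\paragraph{Preliminaries on the Harish-Chandra map.}
Let $h_i=F_{ii}$ and $L_i=q^{h_i}$ for $i=1,\ldots,r$. Let $U_0=\CC[h_1,\ldots,h_r]$ for $U\fg$ and $U_0=\CC[h_1,\ldots,h_r][[h]]$ for $U_h\fg$. Define homomorphisms $\ev_\mu$ and $\sigma_\rho$ on $U_0$ by $\ev_\mu(h_i)=\mu_i$ and $\sigma_\rho(h_i)=h_i+\langle\rho,\varepsilon_i\rangle$, so that
$$\ev_\mu\sigma_\rho(h_i)=l_i\qquad\text{and}\qquad\ev_\mu\sigma_\rho(L_i)=q^{l_i}.$$
The Harish-Chandra image of a central element $c$ is the element $\pi_0(c)\in U_0$ such that $c$ acts on each $L(\mu)$ by $\ev_\mu(\pi_0(c))$. A polynomial which vanishes at every deep weight is zero. Therefore \emph{it suffices to check a formula for $\pi_0(c)$ on $L(\mu)$ for deep $\mu$}; for $U_h\fg$, apply this to each power of $h$. In the theorems below, rational functions of $u$ are expanded in powers of $u^{-1}$.

\paragraph{Preliminaries on rank one perturbations.}
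Let $X$, $A$, $P$ be square matrices over a field, with $X$ and $A$ invertible, $P$ of rank one, and $PA=\alpha P$ for a scalar $\alpha$. Then $XA+P=(1+\alpha^{-1}PX^{-1})XA$. Since $\det(1+R)=1+\tr(R)$ when $R$ has rank one,
\begin{equation}\label{rankone}
\tr(PX^{-1})+\alpha=\alpha\,\frac{\det(XA+P)}{\det(A)\det(X)}.
\end{equation}
We apply this to operators on $H$, with scalars extended to $\CC(u)$ or $\CC((h))(u)$.

\subsection{Central elements $z_V^{(\ell)}$}

\begin{thm}\label{degthm} \emph{\cite[Theorem 3.3]{DRV}}
Let $z_V(u)=\sum_{\ell\ge0}z_V^{(\ell)}u^{-\ell}$. Then
$$\pi_0\big(z_V(u)+\epsilon u-\half\big)
=(\epsilon u+\half)\,\frac{u+\half y-r}{u-\half y+r}\;
\sigma_\rho\left(\prod_{i=1}^r\frac{(u+h_i+\half)(u-h_i+\half)}{(u+h_i-\half)(u-h_i-\half)}\right).$$
\end{thm}

\begin{proof}
Let $\mu$ be deep. By \eqref{astraces}, $z_V(u)$ acts on $L(\mu)$ by $\tr_H\big(ue(u-y_1)^{-1}\big)$. The relation $sy_1+y_1s=e-1$ gives
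\begin{equation}\label{degkey}
(u-y_1)(us-\half)+ue=(us+\half)(u+y_1).
\end{equation}
Apply \eqref{rankone} with $X=u-y_1$, $A=us-\half$, $P=ue$ and $\alpha=\epsilon u-\half$, and insert the eigenvalues from Proposition \ref{degprop}. On $L(\mu)$,
\begin{align}
z_V(u)+\epsilon u-\half
&=(\epsilon u-\half)\,\frac{\det(us+\half)}{\det(us-\half)}\,\frac{\det(u+y_1)}{\det(u-y_1)}\notag\\
&=(\epsilon u-\half)\left(\frac{u+\half}{u-\half}\right)^{n}
\prod_{i=1}^r\frac{(u+l_i+\half)(u-l_i+\half)}{(u+l_i-\half)(u-l_i-\half)}.\label{degvalue}
\end{align}
Here and in the statement, the factor in front of the product is $u+\half$, $-u-\half$, $u-\half$ for $\fso_{2r+1}$, $\fsp_{2r}$, $\fso_{2r}$, respectively.
\end{proof}

\begin{example}
Let $\fg=\fsp_2$ and $l=\mu_1+1$. In a suitable basis of $H$,
$$s=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad
e=\begin{pmatrix}-2&0\\0&0\end{pmatrix},\qquad
y_1=\begin{pmatrix}\frac32&l^2-1\\1&-\frac12\end{pmatrix}.$$
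So $z_V(u)$ acts by $-2u(u+\half)/((u-\half)^2-l^2)$, and
$$z_V(u)-u-\half=-(u+\half)\,\frac{(u+\half)^2-l^2}{(u-\half)^2-l^2}
=-(u+\half)\,\frac{\det(u+y_1)}{\det(u-y_1)}.$$
\end{example}

\subsection{Central elements $Z_V^{(\ell)}$}

In the affine case the two occurrences of $s$ in \eqref{degkey} deform differently: one becomes $T$ and the other becomes $YT$.

\begin{thm}\label{affthm} \emph{\cite[Theorem 3.5]{DRV}}
Let $Z_V^\pm(u)=\sum_{\ell\ge0}Z_V^{(\pm\ell)}u^{-\ell}$ and
$$\Pi(u)=\frac{u-\epsilon q^{2r-y}}{u-\epsilon q^{y-2r}}\;
\sigma_\rho\left(\prod_{i=1}^r
\frac{(u-\epsilon L_i^{-2}q^{-1})(u-\epsilon L_i^{2}q^{-1})}{(u-\epsilon L_i^{-2}q)(u-\epsilon L_i^{2}q)}\right).$$
Then
\begin{align}
\pi_0\left(Z_V^+(u)+\frac{z^{-1}}{q-q^{-1}}-\frac{u^2}{u^2-1}\right)
&=\frac{z}{q-q^{-1}}\,\frac{(u+q)(u-q^{-1})}{(u+1)(u-1)}\,\Pi(u),\label{Zplus}\\
\pi_0\left(Z_V^-(u)-\frac{z}{q-q^{-1}}-\frac{u^2}{u^2-1}\right)
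&=-\frac{z^{-1}}{q-q^{-1}}\,\frac{(u-q)(u+q^{-1})}{(u+1)(u-1)}\,\Pi(u)^{-1}.\label{Zminus}
\end{align}
\end{thm}

\begin{proof}
Let $\mu$ be deep. By \eqref{astraces}, $Z_V^\pm(u)$ acts on $L(\mu)$ by the rational function $\tr_H\big(uE(u-Y^{\pm1})^{-1}\big)$. Put
$$A=\frac{T}{\delta}-\frac{u^2}{u^2-1},\qquad
B=\frac{YT}{\delta}+\frac{u}{u^2-1},\qquad
\alpha=\frac{z^{-1}}{\delta}-\frac{u^2}{u^2-1},$$
so that $EA=\alpha E$. Using $YTY=T^{-1}$,
$$(u-Y)A=\frac{uT-YT}{\delta}+\frac{u^2Y-u^3}{u^2-1}
\qquad\text{and}\qquad
B(uY-1)=\frac{uT^{-1}-YT}{\delta}+\frac{u^2Y-u}{u^2-1}.$$
Since $T-T^{-1}=\delta(1-E)$, subtracting gives
\begin{equation}\label{affkey}
(u-Y)A+uE=B(uY-1).
\end{equation}
By \eqref{rankone}, $Z_V^+(u)+\alpha$ therefore acts on $L(\mu)$ by
$$G(u)=\alpha\,\frac{\det B}{\det A}\,\det(Y)\,\frac{\det(u-Y^{-1})}{\det(u-Y)}.$$

Now insert the eigenvalues from Proposition \ref{affprop}. The eigenvalues $\pm q^{\pm1}$ of $T$ and $\pm1$ of $YT$ give the eigenvalues
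$$a_\pm=\pm\frac{q^{\mp1}(u^2-q^{\pm2})}{\delta(u^2-1)}\ \text{ of $A$}
\qquad\text{and}\qquad
b_\pm=\pm\frac{(u\pm q)(u\mp q^{-1})}{\delta(u^2-1)}\ \text{ of $B$}.$$
Thus $\det A=\alpha\,a_+^{r+n}a_-^r/a_\epsilon$ and $\det B=b_+^{r+n}b_-^r$. Since $a_+a_-=b_+b_-$, we get $\alpha\det B/\det A=a_\epsilon(b_+/a_+)^n$. With $\det Y=q^{2r}$ and $\epsilon q^{2r+n-\epsilon}=z$, this gives
\begin{equation}\label{affvalue}
G(u)=\frac z\delta\,\frac{u^2-q^{2\epsilon}}{u^2-1}\left(\frac{u-q^{-1}}{u-q}\right)^{n}
\prod_{i=1}^r\frac{(u-\epsilon q^{-2l_i-1})(u-\epsilon q^{2l_i-1})}{(u-\epsilon q^{-2l_i+1})(u-\epsilon q^{2l_i+1})}.
\end{equation}
Here and in \eqref{Zplus}, the factor in front of the product over $i$ is $z/(\delta(u^2-1))$ times $(u+q)(u-q^{-1})$, $u^2-q^{-2}$, $u^2-q^2$ for $\fso_{2r+1}$, $\fsp_{2r}$, $\fso_{2r}$, respectively. This proves \eqref{Zplus}.

For \eqref{Zminus}, use
$$u(u-Y^{-1})^{-1}+u^{-1}(u^{-1}-Y)^{-1}=1\qquad\text{and}\qquad\tr_H(E)=1+\frac{z-z^{-1}}{\delta}.$$
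These show that $Z_V^-(u)-z/\delta-u^2/(u^2-1)$ acts on $L(\mu)$ by $-G(u^{-1})$. The zeros and poles of $G(u^{-1})$ are the inverses of those of $G(u)$, and its value at $u=\infty$ is $G(0)=\alpha|_{u=0}=z^{-1}/\delta$. So \eqref{Zminus} follows from \eqref{Zplus}.
\end{proof}

\section{Symplectic and orthogonal higher Casimir elements}\label{sec:PP}

We close by recording the passage from \eqref{degvalue} to the Perelomov-Popov formula, by the change of variable used in \cite[\S4.1]{DRV}. Let $\tr(F^\ell)=\sum F_{i_1i_2}F_{i_2i_3}\cdots F_{i_\ell i_1}\in U\fg$, with $\tr(F^0)=N$.

\begin{cor} \emph{(Perelomov-Popov \cite{PP})}
$$\pi_0\left(1+\frac{x+\half}{x+\half-\half\epsilon}\sum_{\ell\ge0}\frac{(-1)^\ell\,\tr(F^\ell)}{(x+\half-\half y)^{\ell+1}}\right)
=\left(\frac{x+1}{x}\right)^{n}\sigma_\rho\left(\prod_{i=1}^r\frac{(x+h_i+1)(x-h_i+1)}{(x+h_i)(x-h_i)}\right).$$
\end{cor}

\begin{proof}
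Since $F_{-j,-i}=-\theta_{ij}F_{ij}$, the image of $\gamma$ in $U\fg\otimes\End(V)$ is $-\sum_{i,j}F_{ij}\otimes\theta_{ij}E_{-i,-j}$. The $\theta_{ij}E_{-i,-j}$ are matrix units, so $(\id\otimes\tr_V)(\gamma^\ell)=(-1)^\ell\tr(F^\ell)$ and
$$z_V(u)=\epsilon u\sum_{\ell\ge0}\frac{(-1)^\ell\,\tr(F^\ell)}{(u-\half y)^{\ell+1}}.$$
Divide \eqref{degvalue} by $\epsilon u-\half$ and put $u=x+\half$.
\end{proof}

\end{document}
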